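# Majorana algebras: a counterexample to the Straight Flush Conjecture and a restricted Burnside theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct simple Majorana algebras of unbounded dimension that contain dihedral subalgebras of every type. This disproves Ivanov's Straight Flush Conjecture. We also prove that if a Majorana algebra is generated by $n$ axes and has finite Miyamoto group, then the order of that group is bounded in terms of $n$ alone.

## 1. Introduction

Ivanov [I1] introduced Majorana algebras to axiomatise the Griess algebra of the Monster. Two basic questions are whether the axioms single out the Monster, and how strongly they restrict the groups that can occur.

On the first question, Whybrow [W2] found Majorana algebras that do not embed in the Griess algebra, but their Miyamoto groups are 2-groups. The proposed characterisation of the Monster is the following.

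**Straight Flush Conjecture** (Ivanov [I2]). *Suppose that an indecomposable Majorana algebra has, for each $k\in\{2,3,4,5,6\}$, two Majorana involutions whose product has order $k$. Then it embeds in the Griess algebra.*

We disprove this. Let $G_m$ be the subgroup of index 2 in $S_5\wr S_m$ consisting of the elements $(g_1,\dots,g_m)\pi$ with $\prod\operatorname{sgn}g_i=1$.

**Theorem A.** *For every $m\ge3$ there is a finite-dimensional simple Majorana algebra $B_m$ with Miyamoto group $G_m$. It is generated by one orbit of axes, contains dihedral subalgebras of all the types $2A,2B,3A,3C,4A,4B,5A,6A$, and has dimension at least $\binom m2$. In particular, it does not embed in the Griess algebra when $m\ge629$.*

*Moreover, $G_m$ has a normal generating set $T$ of involutions and an equivariant bijection $\psi$ from $T$ to a generating set of axes, with $\tau_{\psi(t)}=t$, such that:*

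1. *$\psi(t),\psi(t')$ have type $2A$ if and only if $tt'\in T$, and then the third axis of their subalgebra is $\psi(tt')$;*
2. *the vectors $u_\rho,v_\rho,w_\rho$ of the subalgebras of types $3A,4A,5A$ depend only on $\rho=tt'$.*

Conditions 1 and 2 are the supplementary axioms often imposed in the subject [W1, FM]. Adding them therefore does not rescue the conjecture.

On the second question, the 2-generated algebras are classified by the Norton–Sakuma theorem [S, IPSS]. Building on work of Decelle, Whybrow [W1] showed that three axes, two of which have type $2A$, give one of 27 groups. Other restricted 3-generated cases are treated in [MSW, KMS, AM]. For any number of generators, finiteness is known for 3-transposition groups [CH]. To my knowledge, no general bound was known even for three axes.

**Theorem B.** *There is a function $f$ such that, if a Majorana algebra is generated by axes $a_1,\dots,a_n$ and the group $G=\langle\tau_{a_1},\dots,\tau_{a_n}\rangle$ is finite, then $|G|\le f(n)$. The group $G$ is finite whenever the algebra is finite-dimensional.*

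**Corollary C.** *For each $n$, only finitely many finite groups $G$ have a Majorana representation $(G,T,V)$ in which $G$ is generated by $n$ elements of $T$.*

Theorem B needs no supplementary axiom. Its proof uses Norton's inequality and the classification of finite simple groups. It does not bound the dimension of the algebra, and it does not decide whether $G$ can be infinite.

## 2. Preliminaries

Let $V$ be a real commutative algebra with a positive definite inner product satisfying $(uv,w)=(u,vw)$ and *Norton's inequality* $(u^2,v^2)\ge(uv,uv)$. An *axis* is an idempotent $a$ of length 1 such that:

- $\operatorname{ad}_a$ is diagonalisable with eigenvalues in $\{1,0,\frac14,\frac1{32}\}$, and its 1-eigenspace is $\mathbb Ra$;
- the map $\tau_a$ that negates the $\frac1{32}$-eigenspace and fixes the others is an automorphism;
- the map $\sigma_a$ that negates the $\frac14$-eigenspace and fixes the 0- and 1-eigenspaces is an automorphism of the fixed subalgebra of $\tau_a$.

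If $V$ is generated by axes, it is a *Majorana algebra*, and the corresponding $\tau_a$ generate its *Miyamoto group*. These are axioms (M1)–(M7) of [W1]. The maps $\tau_a,\sigma_a$ are isometries, and the 0-eigenspace of $a$ is a subalgebra.

We use the Norton–Sakuma theorem [IPSS, HRS1] in the following form; see also [W1, Table 2]. Let $a_0\ne a_1$ be axes and put $\rho=\tau_{a_0}\tau_{a_1}$.

**(N1)** The images of $a_0,a_1$ under $\langle\tau_{a_0},\tau_{a_1}\rangle$ form a set of $k$ axes $a_i$, $i\in\mathbb Z/k$, where $2\le k\le6$. The map $\tau_{a_i}=\tau_{a_0}\rho^i$ sends $a_j$ to $a_{2i-j}$. In particular $\rho^k=1$. The pair has one of the eight types in Theorem A, with numeral $k$.

**(N2)** In type $2B$, $a_0a_1=0$ and $(a_0,a_1)=0$. Otherwise $\frac1{64}\le(a_0,a_1)\le\frac18$. The values for $2A,3A,3C,4A,5A$ are $\frac18,\frac{13}{256},\frac1{64},\frac1{32},\frac3{128}$.

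**(N3)** In type $2A$, $a_0a_1=\frac18(a_0+a_1-a_0\circ a_1)$, where $a_0\circ a_1=a_0^{\sigma_{a_1}}=a_1^{\sigma_{a_0}}$. This idempotent is not assumed to be an axis of $V$.

**(N4)** The pairs $a_i,a_{i+2}$ have type $2B,2A,3A$ in types $4A,4B,6A$ respectively. In type $6A$, the pairs $a_i,a_{i+3}$ have type $2A$, the idempotent $a_i\circ a_{i+3}$ is independent of $i$, and the two $3A$ subalgebras have the same vector $u$.

**(N5)** In type $4A$, $a_0a_1=\frac1{64}(3a_0+3a_1+a_2+a_{-1}-3v_\rho)$, with $v_\rho$ idempotent. In type $5A$,
$$a_0a_1=\tfrac1{128}(3a_0+3a_1-a_2-a_{-1}-a_{-2})+w(a_0,a_1),$$
where $w(a_i,a_{i+1})=w_\rho=-w(a_i,a_{i+2})$.

By (N1) we also have the following.

**(N6)** If $x,y$ have odd type, then $x$ is the unique fixed point of $\tau_x$ in the $\langle\tau_x,\tau_y\rangle$-orbit of $y$. Thus $x$ is determined by $y$ and $\tau_x$.

## 3. Proof of Theorem A

### 3.1 The ambient algebra

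Borovik's subgroup $(A_5\times S_6){:}2$ of $E_8(\mathbb C)$ lies in no proper closed subgroup of positive dimension [CG]. Its normal subgroup $H\cong A_5$ therefore has finite normaliser, so $H$ fixes no nonzero vector of the Lie algebra. Conjugate Borovik's group into the compact group $E_8$, and fix a subgroup $S_5\le S_6$. This subgroup commutes with $H$.

Let $\mathcal V$ be the real form of the level one vertex operator algebra of type $E_8$ that has a positive definite invariant form [DL]. It has central charge 8 and is generated by its weight one space $\mathfrak e_8$. The compact group $E_8$ acts on it. Put
$$U=\mathcal V^{\otimes m},\qquad W=U^H,$$
with $H$ acting diagonally. Then $W_0=\mathbb R$ and $W_1=0$. The group $\Gamma=S_5\wr S_m$ acts faithfully on $U$ and commutes with $H$, so it preserves $W$.

An *Ising vector* is a Virasoro vector of central charge $\frac12$. We use these results of Miyamoto [M]; see also [S, I1].

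- The space $W_2$, with product $u_{(1)}v$ and inner product $16\langle u,v\rangle$, where $u_{(3)}v=\langle u,v\rangle\mathbf 1$, is a commutative algebra with an associative form satisfying Norton's inequality.
- If $f\in W_2$ is an Ising vector, then $f/2$ is an axis of $W_2$.
- The corresponding involution extends to an automorphism $\tau_f$ of $U$, which negates the Virasoro submodules for $f$ of highest weight $\frac1{16}$. The automorphism $\sigma_f$ of $U^{\tau_f}$ negates those of highest weight $\frac12$.

In this section $\tau_f$ always acts on all of $U$. The group relations in (N1) hold there by equivariance.

Let $\omega_i$ be the conformal vector of the $i$th factor, and let $\omega_\Delta$ be the Sugawara vector of the diagonal level two algebra in the first two factors. By the coset construction [GKO],
$$e_{12}=\omega_1+\omega_2-\omega_\Delta$$
is a Virasoro vector of central charge $16-\frac{31}2=\frac12$. It is $H$-invariant. (Ising vectors in tensor powers of $\mathcal V$ were used to construct Majorana representations in [CL].) The Sugawara formula gives
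$$e_{12}=\tfrac1{32}(\omega_1+\omega_2)+\kappa_{12},\tag{1}$$
where $\kappa_{12}\neq0$ lies in the tensor product of the weight one spaces of the first two factors.

The zero mode of $e_{12}$ is 0 on the diagonal copy of $\mathfrak e_8$ and $1-\frac{30}{32}=\frac1{16}$ on the antidiagonal copy. Hence $\tau_{e_{12}}$ is the interchange of the first two factors.

**Lemma 1.** *Let $f,f'\in W$ be Ising vectors.*

*(a) $\tau_f\ne1$, and its $(-1)$-eigenspace on $U_1$ has dimension at most 248.*

*(b) If $f,f'$ have type $2A$, then the Ising vector $f''=f'^{\sigma_f}$ satisfies $\tau_{f''}=\tau_f\tau_{f'}$.*

*Proof.* (a) The functional $u\mapsto\operatorname{tr}(u_{(1)}|U_1)$ on $U_2$ is invariant under $E_8\wr S_m$. Since $\mathcal V_2=1\oplus248\oplus3875$, the invariant vectors of $U_2$ are the multiples of $\omega=\sum\omega_i$. Evaluating at $\omega$ shows that the functional is $62\langle\omega,u\rangle$. As $\langle\omega,f\rangle=\frac14$, the trace of $f_{(1)}$ on $U_1$ is $\frac{31}2$.

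The eigenvalues of $f_{(1)}$ on $U_1$ lie in $\{0,\frac1{16},\frac12\}$, which gives the bound 248. If $\tau_f=1$, then $\sigma_f$ is an automorphism of $\mathfrak e_8^m$ with $(-1)$-eigenspace of dimension 31. But an involution of $\mathfrak e_8$ negates a subspace of dimension 112 or 128, and an interchange of two factors negates one of dimension 248.

(b) The three involutions fix $f,f',f''$, so they commute. On $U^{\tau_f}$, the map $\sigma_f$ commutes with $\tau_{f'}$ and conjugates it to $\tau_{f''}$. Thus $\tau_f\tau_{f'}\tau_{f''}=1$ on $U^{\tau_f}$. By symmetry, the same holds on the fixed spaces of $\tau_{f'}$ and $\tau_{f''}$.

Since $U_1$ generates $U$, it remains to exclude a nonzero vector of $U_1$ negated by all three involutions. The vector $\frac45(f+f'+f'')-f$ is a Virasoro vector of central charge $\frac7{10}$. Its zero mode would act on such a vector by $\frac7{80}$. This is impossible, because the unitary highest weights at this central charge are $0,\frac3{80},\frac1{10},\frac7{16},\frac35,\frac32$ [FQS]. ∎

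By (N4) and Lemma 1(b):

> (†) If two Ising vectors of $W$ have type $6A$ and their involutions have product $\rho$, then $\rho^3=\tau_f$ for an Ising vector $f$ in the subalgebra they generate.

### 3.2 The axes

View $\Gamma$ as a permutation group on $m$ blocks of five points. Let $T_1$ be the $\Gamma$-class of the interchange $t_0=\tau_{e_{12}}$ of the first two blocks. Let $T_2$ be the set of products of two disjoint transpositions in the base group $S_5^m$. Put $T=T_1\cup T_2$. We write $(g,h)$ for an element of the base group supported on the first two blocks.

**Lemma 2.** *Each $t\in T$ equals $\tau_f$ for exactly one Ising vector $f\in W$.*

*Proof.* For $T_1$, existence follows by conjugating $e_{12}$. Note that $t_0(g,g^{-1})\in T_1$ for every $g\in S_5$.

Take $g$ of order 6, so that $s=g^3$ is a transposition. Applying (†) to $t_0$ and $t_0(g,g^{-1})$ gives $(s,s)$. Conjugation then gives every element of $T_2$ supported on two blocks.

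Next let $s_2,s_3$ be disjoint transpositions in one block, and let $s_1,s_1'$ be noncommuting transpositions in another. Then $(s_2s_1)(s_3s_1')$ has order 6 and cube $s_2s_3$. So (†) gives the rest of $T_2$.

For uniqueness, choose a conjugate $t'=\tau_{f'}$ of $t$ with $|tt'|=3$. If $\tau_f=t$, then the pair $f,f'$ cannot have type $6A$, by (†) and Lemma 1(a). It therefore has odd type, and (N6) determines $f$. ∎

Put $\psi(t)=f/2$, and let $B_m\le W_2$ be the Majorana algebra generated by $\psi(T)$. The map $\psi$ is injective and $\Gamma$-equivariant, so the type of $\psi(t),\psi(t')$ has numeral $|tt'|$. The proof of Lemma 2 shows that $\psi(T_1)$ already generates $B_m$.

The set $T_2$ generates the even part of the base group, so $\langle T_1\rangle=\langle T\rangle=G_m$. For $m\ge3$ this group has trivial centre and is transitive on $T_1$. Thus it acts faithfully on $B_m$ and is its Miyamoto group.

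By (1), the vectors $e_{ij}$ with $i<j$ are linearly independent. Hence $\dim B_m\ge\binom m2$, which exceeds $196884$ for $m\ge629$.

To prove simplicity, let $I\ne0$ be an ideal. The proper ideal $I^\perp$ cannot contain $\psi(T_1)$, so some $a\in\psi(T_1)$ is not orthogonal to $I$. The projection onto $\mathbb Ra$ is a polynomial in $\operatorname{ad}_a$, so $a\in I$. Each $\tau_b$ is a polynomial in $\operatorname{ad}_b$, so $I$ is $G_m$-invariant. Hence $I=B_m$.

The product of $t_0$ and $t_0(g,g^{-1})$ has order $|g|$, and $S_5$ has elements of orders $2,3,4,5,6$. This already disproves the Straight Flush Conjecture.

### 3.3 The remaining assertions

We identify $t$ with $\psi(t)$ when speaking of types.

**Condition 1.** Suppose that distinct $t,t'\in T$ commute and $tt'\notin T$. There are two possibilities.

- The element $tt'$ moves points in at least three blocks. Its $(-1)$-eigenspace on $U_1$ then has dimension at least 336.
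- It is conjugate to $(d,d)$, with $d$ a double transposition. Its product with a suitable conjugate then has order 15.

By Lemma 1(a) and (N1), $tt'$ is not the involution of an Ising vector of $W$. By Lemma 1(b), the pair has type $2B$.

Conversely, consider three elements of $T$ with product 1. By Lemmas 1(b) and 2, it suffices to show that some two of them have type $2A$. Up to conjugacy there are three cases.

- The triple is $t_0,\ t_0(s,s),\ (s,s)$. The first two are opposite axes in the first $6A$ algebra in the proof of Lemma 2.
- The triple is $s_1s_2,\ s_1s_3,\ s_2s_3$, for disjoint transpositions $s_i$. A block has only five points, so we may assume that $s_1$ is alone in its block. Choose a transposition $s_1'$ not commuting with $s_1$. The first two elements are opposite axes in the $6A$ algebra of $s_1s_2$ and $s_1's_3$.
- The triple is $(12)(34),\ (13)(24),\ (14)(23)$ in one block. Take a transposition $s$ in another block. The pair $(12)s,(34)s$ has type $2A$ by the previous case. Hence $(12)s,(13)(24)$ has type $4B$, and so $(13)(24),(14)(23)$ has type $2A$.

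**All types occur.** We have seen $2A,4B,5A,6A$, and $6A$ contains $3A$. The pair $t_0,t_0(g,g^{-1})$ has type $2B$ if $g$ is a double transposition, and therefore type $4A$ if $g$ is a 4-cycle. By (1), the axes $e_{12}/2$ and $e_{23}/2$ have inner product $\frac1{64}$, so they have type $3C$.

**Condition 2.** If $|\rho|=5$, exactly five elements of $T$ invert $\rho$. Thus $\rho$ determines the dihedral algebra and $w_\rho$.

In type $3A$, $\rho$ is a 3-cycle or a product of 3-cycles in two blocks.

- If $\rho$ is a 3-cycle, its $3A$ algebras are indexed by the transpositions of the base group disjoint from $\rho$. Two disjoint transpositions give algebras in a common $6A$ algebra, and the disjointness graph on these transpositions is connected.
- Otherwise $\rho$ is inverted by six elements of $T_1$ and nine of $T_2$, forming two and three $3A$ triples respectively. Each of the six commutes with one member of each $T_2$-triple. So each $T_1$-triple and each $T_2$-triple lie in a common $6A$ algebra.

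In both cases (N4) shows that $u_\rho$ is well defined.

In type $4A$ we have $\rho^2\notin T$. If $\rho$ is in the base group, it is a product of two 4-cycles, and its algebra is given by the four elements of $T_1$ inverting it.

Otherwise we may take $\rho=t_0(d,1)$, where $d=ss'$ is a double transposition. There are exactly two dihedral algebras for this $\rho$. One has involutions $t_0,\ (d,1),\ t_0(d,d),\ (1,d)$. The other has these involutions multiplied by $(s,s)$. Put $c=\psi((s,s))$. By Condition 1, $\sigma_c$ maps the first algebra to the second. For adjacent axes $a_0,a_1$ of the first, (N3) and (N5) give
$$\tfrac1{64}\bigl(1-3(c,v_\rho)\bigr)=(c,a_0a_1)=(ca_0,a_1)=\tfrac18\bigl(\tfrac18+\tfrac1{32}-\tfrac1{32}\bigr).$$
Thus $(cv_\rho,v_\rho)=(c,v_\rho)=0$. Since $\operatorname{ad}_c$ is positive semidefinite, $cv_\rho=0$, so $\sigma_c$ fixes $v_\rho$. This completes the proof of Theorem A. ∎

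## 4. Two consequences of positivity

Let $V$ be a Majorana algebra generated by axes $a_1,\dots,a_n$. Put $G=\langle\tau_{a_1},\dots,\tau_{a_n}\rangle$ and $X=\bigcup_i a_i^G$.

Extend the product bilinearly to $V\otimes\mathbb C$, and use the Hermitian norm. For $E=u+iv$ we have $E\bar E=u^2+v^2$ and
$$\|E\bar E\|^2-\|E^2\|^2=4(u^2,v^2)-4\|uv\|^2.$$
Norton's inequality therefore gives, for all $E,F\in V\otimes\mathbb C$,
$$\|E^2\|\le\|E\bar E\|,\qquad (E\bar E,F\bar F)\ge0.\tag{2}$$
It also shows that $\operatorname{ad}_c$ is positive semidefinite for every idempotent $c$, since $(cu,u)=(c^2,u^2)$.

### 4.1 The prime 5

**Proposition 3.** *If $x\in X$ and $t=\tau_x$ normalises a finite 5-subgroup $P$ of $G$, then $|t^P|\le625$.*

*Proof.* By coprime action we may assume $P=[P,t]\ne1$. Then $t$ inverts $P/\Phi(P)$. Put $Y=x^P$ and $r=|Y|$. The set $Y$ is invariant under every $\tau_y$ with $y\in Y$. Two members of $Y$ with different involutions have type $5A$. By (N6), distinct members of $Y$ have different involutions.

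Any epimorphism $P\to\mathbb Z/5$ is trivial on $C_P(t)$, which contains the stabiliser of $x$. It therefore induces a map $\pi:Y\to\mathbb Z/5$ with fibres of equal size and
$$\pi(z^{\tau_y})=2\pi(y)-\pi(z).$$

For $y,z\in Y$, let $z_j$ be the sequence of (N1) with $z_0=y$ and $z_1=z$; it is constant if $z=y$. For fixed $y$ and $j\ne0$, the map $z\mapsto z_j$ permutes $Y$. The map $(y,z)\mapsto(z_1,z_{-1})$ permutes $Y\times Y$. With $w(y,y)=0$, (N5) gives
$$z_1z_{-1}=\tfrac1{128}(3z_1+3z_{-1}-z_2-z_{-2}-y)+\tfrac{125}{128}\delta_{yz}\,y-w(y,z),$$
and $w(y,z_2)=-w(y,z)$.

Let $\zeta=e^{2\pi i/5}$ and $E_k=\sum_y\zeta^{k\pi(y)}y$. For $k\ne0$, sum the last formula over $y,z$, first against $\zeta^{2k\pi(y)}$ and then against $\zeta^{2k(\pi(z)-\pi(y))}$. The sums of nontrivial characters vanish. In the first sum the $w$-terms cancel under $z\mapsto z_2$. We obtain
$$E_k^2=\frac{125-r}{128}E_{2k},\qquad E_k\bar E_k=\frac{125}{128}E_0-W_k,$$
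where $W_k=\sum_{y,z}\zeta^{2k(\pi(z)-\pi(y))}w(y,z)$. The substitution $z\mapsto z_2$ shows that $W_1=-W_2$. Hence (2) gives
$$\|E_1^2\|^2+\|E_2^2\|^2\le\|E_1\bar E_1+E_2\bar E_2\|^2=\left(\tfrac{250}{128}\right)^2\|E_0\|^2.$$

By (N2), $\|E_k\|^2=125r/128$ for $k\ne0$, and $\|E_0\|^2=r(125+3r)/128$. Therefore
$$(r-125)^2\le250(125+3r).$$
This forces $r\le1015$. As $r$ is a power of 5, we have $r\le625$. ∎

### 4.2 Flat sets

Call a set $Y$ of axes *flat* if $\tau_x$ fixes $y$ for all $x,y\in Y$. Equivalently, any two distinct members have type $2A$ or $2B$.

If $Y$ is flat, the $\tau_y$ act trivially on the subalgebra generated by $Y$, so the $\sigma_y$ are automorphisms of it. Let $\hat Y$ be the closure of $Y$ under these automorphisms. Its members are axes of that subalgebra, and distinct members have inner product 0 or $\frac18$. With lines $\{x,y,x\circ y\}$, the set $\hat Y$ is a Fischer space [HRS2]. That is, two intersecting lines generate a dual affine plane of order 2 or an affine plane of order 3.

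We use the classification of connected Fischer spaces generated by four points and not by three [HS, CH]; see also [DS]. They are:

- the spaces of $S_5$, $W(D_4)$, $3^3{:}S_4$ and $2^{1+6}{:}SU_3(2)'$, with 10, 12, 18 and 36 points;
- M. Hall's space with 81 points, and its affine quotient $\mathbb F_3^3$.

Each of the first four is a union of at most nine sets of pairwise noncollinear points. In the last two, any two points are collinear.

**Lemma 4.** *For each $k$, every sufficiently large set of axes pairwise of type $2A$ contains $y_1,\dots,y_{2k}$ such that the $k$ idempotents $y_{2i-1}\circ y_{2i}$ are pairwise orthogonal. The size required depends only on $k$.*

*Proof.* For distinct $x,y,z$ in the set, the number $(x\circ y,z)=\frac14-8(xy,z)$ is symmetric in $x,y,z$ and lies in $\{0,\frac18,1\}$. By Ramsey's theorem we may assume that it is constant on $y_1,\dots,y_N$, with $N$ as large as we wish. The constant is not 1 if $N\ge4$.

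If the constant is 0, then $\sigma_{y_3}$ fixes $y_1\circ y_2$. Hence $(y_1\circ y_2,y_3\circ y_4)=(y_1\circ y_2,y_4)=0$. The same holds for any four distinct indices, as required.

Suppose that the constant is $\frac18$. Then $y_3$ is collinear with all three points of the line through $y_1,y_2$. So $y_1,y_2,y_3$ generate an affine plane $\Pi$.

Put $v=N^{-1}\sum y_j$. Both $(v,v)$ and $(v^{\sigma_{y_i}},v)$ equal $\frac18+O(N^{-1})$, so $\|v^{\sigma_{y_i}}-v\|=O(N^{-1/2})$. It follows that $(p,v)=\frac18+O(N^{-1/2})$ for each of the nine points $p\in\Pi$. For large $N$, some $y_j\notin\Pi$ is therefore collinear with all nine.

The space $Z$ generated by $y_1,y_2,y_3,y_j$ now has ten pairwise collinear points. By the classification it has $r=27$ or $81$ points, all pairwise collinear. Through its affine quotient it has a map $\pi$ onto $\mathbb Z/3$, with fibres of equal size, such that $\pi(y\circ z)=-\pi(y)-\pi(z)$.

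Let $\zeta$ be a primitive cube root of unity, and put $E=\sum_{z\in Z}\zeta^{\pi(z)}z$ and $E_0=\sum_{z\in Z}z$. Then (N3) gives
$$E^2=\frac{7-r}8\bar E,\qquad E\bar E=\frac78E_0,\qquad \|E\|^2=\frac{7r}8,\qquad\|E_0\|^2=\frac{r(r+7)}8.$$
By (2), $(r-7)^2\le7(r+7)$. Thus $r\le21$, a contradiction. ∎

**Proposition 5.** *The size of a flat subset of $X$ is bounded in terms of $n$.*

*Proof.* Call a unit vector $c$ *visible* if $(a_i,c)\ge\frac7{512}$ for some generator $a_i$. By Bessel's inequality, an orthogonal set of visible vectors has at most $2^{13}n$ members.

Every $x\in X$ is visible. Otherwise, by (N2), all the generators would lie in the 0-eigenspace of $x$, which is a proper subalgebra. By Ramsey's theorem and Lemma 4, it now suffices to show that $c=x\circ x'$ is visible whenever $x,x'\in X$ have type $2A$.

*Case 1: $\tau_x\ne\tau_{x'}$.* The involution $g=\tau_x\tau_{x'}$ fixes $c$. We claim that $\operatorname{ad}_c$ acts as $\frac1{32}$ on its $(-1)$-eigenspace.

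Suppose $u$ is fixed by $\tau_x$ and negated by $\tau_{x'}$. Since $\tau_{x'}$ fixes $x$, it also negates $u^{\sigma_x}$. So $x'u^{\sigma_x}=u^{\sigma_x}/32$, and applying $\sigma_x$ gives $cu=u/32$. Exchanging $x$ and $x'$ completes the proof of the claim.

Some generator $a$ is moved by $g$. As $\operatorname{ad}_c$ is positive semidefinite and commutes with $g$,
$$(a,c)=(ca,a)\ge\frac1{32}\left\|\frac{a-a^g}2\right\|^2=\frac{1-(a,a^g)}{64}\ge\frac7{512}.$$

*Case 2: $\tau_x=\tau_{x'}=t$.* If $G$ fixes $c$, then a generator conjugate to $x$ has inner product $\frac18$ with $c$. Otherwise choose a generator $a$ with $c^{\tau_a}\ne c$. We have
$$(a,c)=(ac,c)\ge\frac{1-(c,c^{\tau_a})}{64}.$$
So it suffices to find a flat set $Y$ with $c,c^{\tau_a}\in\hat Y$.

Put $y=x^{\tau_a}$ and $y'=x'^{\tau_a}$. Then $\tau_y=\tau_{y'}$ and $c^{\tau_a}=y\circ y'$. If $t$ fixes $y$, then $\{x,x',y,y'\}$ is flat, and we are done.

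Otherwise (N1) shows that $x,y$ have odd type. By (N6), the pair $x',y$ does not have odd type, so it has type $6A$. Write its axes as $b_0=x'$, $b_1=y,\dots,b_5$. Then $x=b_3$ by (N6), and so $c=b_0\circ b_3=y\circ b_4$. Since $t\tau_y$ has order 3, we have $\tau_{b_4}=\tau_y$. Thus $Y=\{y,y',b_4\}$ is flat and has the required property. ∎

## 5. Proof of Theorem B

We isolate the group theory in a form that passes to a suitable quotient.

**Theorem 6.** *Let $X$ be a finite set with permutations $\tau_x$, $x\in X$. Put $D=\{\tau_x:x\in X\}$ and $G=\langle D\rangle$. Suppose that $\tau_x^2=1$, $x^{\tau_x}=x$ and $\tau_{x^g}=\tau_x^g$ for all $g\in G$. Suppose that $G=\langle\tau_{a_1},\dots,\tau_{a_n}\rangle$ and $X=\bigcup_i a_i^G$. Assume:*

*(a) $|\tau_x\tau_y|\le6$, and $\tau_x$ fixes $y$ if and only if $\tau_y$ fixes $x$;*

*(b) every flat subset of $X$ has at most $w$ elements;*

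*(c) $|t^P|\le625$ whenever $t\in D$ normalises a 5-subgroup $P$.*

*Then $|G|$ is bounded in terms of $n$ and $w$.*

"Bounded" below means bounded in terms of $n$ and $w$. Besides the classification of finite simple groups, we use the following standard results.

- **Baer–Suzuki.** If an element of a finite group $J$ generates a $p$-group with each of its conjugates, then it lies in $O_p(J)$.
- **Glauberman's $Z^*$-theorem.** In a finite group with trivial centre and no nontrivial normal subgroup of odd order, every involution commutes with a distinct conjugate.
- **Schur.** The order of $J'$ is bounded in terms of $|J:Z(J)|$. So if $J$ is generated by $n$ involutions and $|J:Z(J)|$ is bounded, then $|J|$ is bounded.
- **Moufang type.** Let a set of involutions be closed under mutual conjugation, with any two distinct members having product of order 3. Then any $k$ members generate a group of order bounded in terms of $k$. This is the local finiteness of 3-transposition groups [CH], applied to the universal such group on $k$ generators. If the set is finite, the products of two members generate a 3-group [F].

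The fibres of $x\mapsto\tau_x$ are flat, so they have at most $w$ elements. An element of $G$ fixing every $a_i$ is central, and hence fixes $X$ pointwise. Consequently, for any subgroup $J\le G$,
$$|t^J|\le b\ \text{ for all }t\in D\quad\Longrightarrow\quad|J|\le(bw)^n.\tag{3}$$

### Step 1. Abelian subgroups

*If $A\le G$ is abelian and $tA\subseteq D$, then the $3'$-part of $A$ has bounded order.*

Every element of $A$ has order at most 6 and is inverted by $t$. The 5-part is bounded by (c). The 2-part has exponent at most 4, so we may assume that $A$ is an elementary abelian 2-group.

For $\alpha\in A$, choose $y_\alpha$ with $\tau_{y_\alpha}=t\alpha$. As $A$ centralises $t\alpha$, the stabiliser $A_\alpha$ of $y_\alpha$ has index at most $w$ in $A$. The map $\tau_{y_\beta}$ fixes $y_\alpha$ exactly when $\beta\in\alpha A_\alpha$.

Choose distinct $\alpha_1,\alpha_2,\dots$ with $\alpha_{j+1}\in\bigcap_{i\le j}\alpha_iA_{\alpha_i}$. This intersection contains $\alpha_j$, so it has at least $|A|/w^j$ elements. By (a), the $y_{\alpha_i}$ form a flat set. Condition (b) therefore gives $|A|\le w^{w+1}$.

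### Step 2. Commuting subgroups

*Let $t\in D$ and $g_1,\dots,g_k\in G$. Suppose the groups $K_i=\langle g_i,g_i^t\rangle$ commute pairwise. Put $\rho_i=tt^{g_i}$. Then $A=\langle\rho_1,\dots,\rho_k\rangle$ is abelian, and its $3'$-part has bounded order.*

Each $\rho_i$ lies in $K_i$ and is inverted by $t$. For $S\subseteq\{1,\dots,k\}$, put $g_S=\prod_{i\in S}g_i$ and $\rho_S=\prod_{i\in S}\rho_i$. Then $t^{g_S\alpha}=t\rho_S\alpha^2$ for $\alpha\in A$. Every element of $A$ has the form $\rho_S\alpha^2$. So $tA\subseteq D$, and Step 1 applies.

### Step 3. The Fitting subgroup

In Steps 3 and 4 we assume $O_3(G)=1$.

By (a), every $t\in D$ centralises $O_p(G)$ for $p\ge7$. So (c) and (3) bound the odd part of $F(G)$.

Let $Q$ be a Thompson critical subgroup of $O_2(G)$. Thus $Q$ is characteristic, $Q'\le Z(Q)$, and $C_{O_2(G)}(Q)=Z(Q)$. Step 2, applied to the elements of $Z(Q)$, bounds $|t^{Z(Q)}|$ for every $t\in D$. By (3), $|Z(Q)|$ is bounded.

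Fix $t\in D$. Choose a maximal sequence $g_1,\dots,g_k\in Q$ such that the $K_i$ commute pairwise and the $\rho_i$ are distinct. By Step 2, $k$ is bounded. The subgroup $C=C_Q(K_1\cdots K_k)$ is $t$-invariant and has index at most $|Q'|^{2k}$. Maximality gives $|t^C|\le k$.

Hence $|t^Q|$ is bounded. By (3), so is $|Q|$, and therefore so are $|O_2(G)|$ and $|F(G)|$.

### Step 4. The components

Fix $t\in D$. Let $M_1,\dots,M_k$ be those products of $\langle t\rangle$-orbits of components that $t$ does not centralise. Apply the $Z^*$-theorem to the group induced by $\langle t\rangle M_i$ on $M_i/Z(M_i)$. It gives $g_i\in M_i$ such that $tt^{g_i}$ has order 2 modulo $Z(M_i)$. Step 2 then bounds $2^k$. No component is centralised by all $n$ generators, so the number of components is bounded.

Let $L$ be a component and put $S=L/Z(L)$. Since $Z(L)\le F(G)$, it remains to bound $|S|$.

Suppose some $t\in D$ does not normalise $L$. The elements $tt^g$, $g\in L$, then show that every element of $S$ has order at most 6. By the classification, this bounds $|S|$.

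We may therefore assume that $L$ is normal. As $C_S(G)=1$, some generator $t$ induces an involutory automorphism of $S$ with
$$|S:C_S(t)|\ge|S|^{1/n}.\tag{4}$$
We work in $\operatorname{Aut}(S)$ and put $\Delta=t^S$. By the classification, two cases remain.

**Groups of Lie type of bounded rank.** We adapt Burnside's trace argument. The group $J=\langle t\rangle S$ has a faithful representation of bounded degree in the defining characteristic $p$. For $s,s'\in\Delta$, write $s\sim s'$ if $su$ and $s'u$ have the same characteristic polynomial for every $u\in\Delta$.

These products have order at most 6, so boundedly many polynomials occur. Their coefficients are, up to sign, $\operatorname{tr}(\Lambda^js\cdot\Lambda^ju)$. These are linear in $\Lambda^ju$, so it suffices to test boundedly many fixed elements $u$. Hence there are boundedly many equivalence classes.

The simple group $S$ permutes the classes transitively. So either $|S|$ is bounded or there is only one class. In the latter case each $su$ has the characteristic polynomial of $uu=1$, and is thus a $p$-element. This contradicts Baer–Suzuki if $p=2$, and the $Z^*$-theorem if $p$ is odd.

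**Alternating groups of large degree and classical groups of large rank.** Let $\Sigma$ be the set of 3-cycles, or of long root elements, respectively. It is an $\operatorname{Aut}(S)$-invariant generating set of elements of prime order $p$. It has the following property.

> (‡) Given boundedly many elements of $\Sigma$, the elements of $\Sigma$ commuting with all of them generate a subgroup containing a quasisimple group $S_0$ with $|S_0/Z(S_0)|\ge|S|^{1-o(1)}$.

Here $o(1)$ tends to zero as the degree or rank grows, uniformly in the field. For alternating groups, take the alternating group on the points not moved. For classical groups, a long root element has commutator space of dimension at most 2 on the natural module. The given elements therefore preserve a summand of bounded dimension and act trivially on a complement. If there is a form, the decomposition may be taken orthogonal. Let $S_0$ be the image of the quasisimple classical group on the complement.

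Let $k$ exceed the bound of Step 2. For $j=1,\dots,k$ we construct a $t$-invariant set $\Sigma_j\subseteq\Sigma$ of size at most 6, and elements $h_j\in\langle\Sigma_j\rangle$ and $e_j\in\Sigma$, such that:

- $\Sigma_j$ centralises $\Sigma_i\cup\{e_i,e_i^t\}$ for all $i<j$;
- the $3'$-part $\beta_j$ of $tt^{h_j}$ does not commute with $e_j$.

At stage $j$, let $\Sigma'$ consist of the elements of $\Sigma$ centralising all the earlier sets $\Sigma_i\cup\{e_i,e_i^t\}$. Put $M=\langle\Sigma'\rangle$. The set $\Sigma'$ is invariant under $t$ and $M$. It suffices to find $\Sigma_j\subseteq\Sigma'$ and $h_j$ with $\beta_j\ne1$, since then $e_j$ exists.

Suppose there is no such choice. For $g\in\Sigma'$ and $h\in M$, put
$$\rho=tt^g,\qquad K=\langle g,g^t,g^h,g^{ht},g^{th},g^{tht}\rangle.$$
Any product of two members of $t^K$ has order 1 or 3. So $[K,t]$ is a normal 3-subgroup of $K$, and it contains $\rho$. Since $\rho^h\in K$ is a 3-element, $\langle\rho,\rho^h\rangle$ is a 3-group. As $h$ was arbitrary, Baer–Suzuki gives $\rho\in O_3(M)$.

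Thus $t$ centralises $M/O_3(M)$. By (‡),
$$|\Delta|\le|S:M|\,|O_3(M)|\le\frac{|S|}{|S_0/Z(S_0)|}\le|S|^{o(1)}.$$
This contradicts (4) when the degree or rank is large. The construction can therefore be completed.

The $\beta_j$ are distinct: for $i<j$, the element $e_i$ commutes with $\beta_j$ but not with $\beta_i$. In large degree or rank, $|Z(L)|$ is prime to $p$. So each element of $\Sigma$ has a unique lift of order $p$ to $L$, and commuting elements have commuting lifts. We may therefore lift the $h_j$ to pairwise commuting $t$-invariant subgroups of $L$. This contradicts Step 2 and the choice of $k$.

We have now bounded the generalised Fitting subgroup $F^*(G)$. It contains its own centraliser, so $|G|$ is bounded when $O_3(G)=1$.

### Step 5. Passing to the quotient by $O_3(G)$

In general, put $N=O_3(G)$. Let $\bar X$ be the set of $N$-orbits on $X$, and let $K$ be the kernel of the action of $G$ on $\bar X$. The coset $\tau_xN$ depends only on the $N$-orbit of $x$. Hence $K/N$ is central in $G/N$, and consequently $O_3(G/K)=1$. We check the hypotheses of Theorem 6 for $\bar X$ and $G/K$.

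(a) The bound on orders is inherited. If $\tau_x$ stabilises an $N$-orbit, it fixes a point $y$ of that orbit, since the orbit has odd size. Then $\tau_y$ fixes $x$.

(b) The involutions belonging to a flat subset of $\bar X$ generate an elementary abelian 2-subgroup of $G/N$. Let $E$ be a Sylow 2-subgroup of its preimage. In each orbit of the flat set, choose an $E$-fixed point $y$. Then $\tau_y\in EN$ centralises $E$, so $\tau_y\in E$. The chosen points therefore form a flat subset of $X$.

(c) The preimage in $G/N$ of a $t$-invariant 5-subgroup $\bar P\le G/K$ is nilpotent. Let $P_1/N$ be its Sylow 5-subgroup. The group $P_1$ is $t$-invariant and has odd order, so it has a $t$-invariant Sylow 5-subgroup. This subgroup maps onto $\bar P$, and (c) follows.

By Steps 3 and 4, $|G/K|$ is bounded. By Schur's theorem, so is $|G/N|$.

### Step 6. Bounding $O_3(G)$

The set $D$ splits into at most $n|G:N|$ classes under $N$. Choose representatives $t_1,\dots,t_r$, and put
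$$M_0=1,\qquad M_j=[N,t_1]\cdots[N,t_j].$$
These subgroups are normal in $N$. The subgroup $M_r$ is normal in $G$, and $N/M_r$ is central in $G/M_r$. By Schur's theorem, $|G:M_r|$ is bounded.

Suppose $|G:M_j|$ is bounded. By Schreier's lemma, $M_j$ has a bounded number of generators. The 3-group $M_j/M_{j-1}$ is generated by the images of the elements $t_jt_j^\nu$, $\nu\in N$. By Burnside's basis theorem, boundedly many of these suffice.

The set $t_j^N$ is of Moufang type, so boundedly many of its members generate a group of bounded order. Hence $|M_j/M_{j-1}|$ is bounded. Since $r$ is bounded, downward induction bounds $|G:M_0|=|G|$. This proves Theorem 6. ∎

**Proof of Theorem B.** Apply Theorem 6 to $X=\bigcup_i a_i^G$, on which $G$ acts faithfully. Conditions (a), (b) and (c) follow from (N1), Proposition 5 and Proposition 3 respectively.

If $V$ is finite-dimensional, then $X$ is a set of unit vectors with pairwise inner products at most $\frac18$. It is finite by compactness, and so $G$ is finite. ∎

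**Proof of Corollary C.** Let $G=\langle t_1,\dots,t_n\rangle$ with $t_i\in T$. The subalgebra generated by the axes $\psi(t_i)$ is $G$-invariant, and $G$ induces its Miyamoto group. The kernel of this action fixes each $\psi(t_i)$, so it is central in $G$. By Theorem B, $|G:Z(G)|\le f(n)$. Schur's theorem now bounds $|G|$. ∎
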